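\documentclass[a4paper,12pt]{article}
\usepackage[width=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\begin{document}
\title{Algebraic exponentiation and strong protomodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourn and Gray that a locally algebraically cartesian closed protomodular category is strongly protomodular. The theorem is obtained in its full generality from a single pullback, the naturality square of the unit of the adjunction at a monomorphism. The same square yields the reflection of kernels, regular monomorphisms and effective equivalence relations.
\end{abstract}

\textbf{Introduction}\\

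In \cite{Gr}, Gray studied the finitely complete categories $\mathbb C$ in which, for every map $h:Y'\rightarrow Y$, the functor pulling back split epimorphisms:
$$h^*:Pt_Y\mathbb C\rightarrow Pt_{Y'}\mathbb C$$
has a right adjoint. They are called \emph{locally algebraically cartesian closed}, and the category $Gp$ of groups is the leading example. Among the results of Bourn and Gray \cite{BG} on this condition, we are concerned with the principal structural one, their Theorem 4.3: \emph{for a protomodular category, local algebraic cartesian closedness implies strong protomodularity}. No zero object, colimit or regularity is assumed. In the pointed case it follows, by \cite{B04}, that two equivalence relations commute as soon as their normal subobjects do.

\smallskip

What has to be shown is that $U=h^*$ reflects normal monomorphisms. Let $G$ be its right adjoint and $\eta$ the unit. The proof in \cite{BG} starts from the discrete fibration which makes $U(m)$ normal to a relation $R$. It transposes this fibration and factorizes the result through $T=\eta^{-1}(G(R))$. It then sends the whole diagram back by $U$, compares $U(T)$ with $R$ by means of the counit, cancels to obtain a second discrete fibration, and reflects the latter along $U$. For semi-abelian categories there are two other routes. One, due to Janelidze and reported in \cite{BG}, goes through the preservation of colimits. The other, due to Cigoli, Gray and Van der Linden \cite{CGV}, goes through algebraic coherence.

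\smallskip

Our proof rests on a fact which does not mention relations at all: \emph{every monomorphism $m$ is a pullback of $GU(m)$}. Since normality is preserved by right adjoints and by pullbacks, we get:
$$U(m)\mbox{ normal}\;\Longrightarrow\; GU(m)\mbox{ normal}\;\Longrightarrow\; m\mbox{ normal}.$$
The pullback itself is not new. In topos theory it occurs, for subcoalgebras, in the construction of the subobject classifier for the coalgebras of a left exact comonad \cite[V.8]{MM}, and natural transformations with this property are called \emph{taut} by Manes \cite{Ma}. Our contribution is the observation, which we have not seen elsewhere, that the theorem reduces to it.

\smallskip

Section 1) recalls normal monomorphisms and checks their two standard stability properties. Section 2) establishes the pullback and the theorem, and describes them in $Gp$. Section 3), which is not needed for the theorem, gives two further uses of the argument. All categories are finitely complete, and \emph{left exact} means preserving finite limits.

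\section{Normal monomorphisms}

Given a monomorphism $m:N\rightarrowtail X$ and a map $x:A\rightarrow X$, we write $x\in m$ when $x$ factorizes through $m$. So $m$ is a pullback of a monomorphism $n$ along a map $g$ precisely when $x\in m\Leftrightarrow g.x\in n$ for all $x$. Given a relation $R$ on $X$, we write $x\,R\,y$ when $(x,y):A\rightarrow X\times X$ factorizes through $R$. The following notion is due to Bourn \cite{B00}:

\begin{defi}
A monomorphism $m:N\rightarrowtail X$ is normal to an equivalence relation $(d_0,d_1):R\rightarrowtail X\times X$ when $m\times m=(d_0,d_1).\mu$ for a map $\mu$ which makes the following square a pullback:
$$
\xymatrix@=22pt{
N\times N \ar[r]^-{\mu} \ar[d]_{p_0} & R \ar[d]^{d_0}\\
{N\;} \ar@{>->}[r]_-{m} & X
}
$$
It is normal when it is normal to some equivalence relation.
\end{defi}

Equivalently, for all $x,y:A\rightarrow X$ with $x\in m$, we have:
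$$x\,R\,y\;\Longleftrightarrow\; y\in m.$$
Indeed, the implication from right to left expresses the existence of $\mu$, and the other one then expresses the universal property of the square.

\begin{lemma}\label{stable}
Normal monomorphisms are preserved by left exact functors and are stable under pullback.
\end{lemma}
\begin{proof}
The first point holds because the definition involves only finite limits. For the second, let $n$ be normal to $S$, let $m$ be its pullback along $g$, and let $R$ be the equivalence relation $(g\times g)^{-1}(S)$. If $x\in m$, then $g.x\in n$, and so:
\[
x\,R\,y\;\Longleftrightarrow\;(g.x)\,S\,(g.y)\;\Longleftrightarrow\; g.y\in n\;\Longleftrightarrow\; y\in m.\qedhere
\]
\end{proof}

\section{Protomodular context}

\subsection{The unit at a monomorphism}

A functor is \emph{conservative} when it reflects isomorphisms. If it is also left exact, it reflects monomorphisms, a map being monomorphic precisely when the diagonal of its kernel pair is invertible.

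\begin{lemma}\label{unit}
Let $U:\mathbb E\rightarrow\mathbb F$ be left exact and conservative, with right adjoint $G$ and unit $\eta$. For every monomorphism $m:N\rightarrowtail X$ in $\mathbb E$, the naturality square below is a pullback:
$$
\xymatrix@=22pt{
N \ar[r]^-{\eta_N} \ar[d]_{m} & GU(N) \ar[d]^{GU(m)}\\
X \ar[r]_-{\eta_X} & GU(X)
}
$$
\end{lemma}
\begin{proof}
Both $U$ and $G$ are left exact, so $U(m)$ and $GU(m)$ are monomorphisms. For every $x:A\rightarrow X$ we have:
\begin{equation}\label{chain}
x\in m\;\Longleftrightarrow\; U(x)\in U(m)\;\Longleftrightarrow\;\eta_X.x\in GU(m).
\end{equation}
For the first equivalence, $x\in m$ says that the pullback of $m$ along $x$ is invertible, and $U$ preserves pullbacks and reflects isomorphisms. The second is the adjunction: a map $t:U(A)\rightarrow U(N)$ satisfies $U(x)=U(m).t$ if and only if its transpose $\bar t:A\rightarrow GU(N)$ satisfies $\eta_X.x=GU(m).\bar t$.
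\end{proof}

\subsection{Strong protomodularity}

The objects of $Pt_Y\mathbb C$ are the maps with codomain $Y$ equipped with a section, and its morphisms are the maps over $Y$ which respect the sections. Its finite limits are computed as in $\mathbb C/Y$, so every change of base functor $h^*$ is left exact. The category $\mathbb C$ is \emph{protomodular} \cite{B91} when all the functors $h^*$ are conservative. It is \emph{strongly protomodular} \cite{B00} when, in addition, they all reflect normal monomorphisms.

\begin{theo}[Bourn and Gray]\label{main}
Every locally algebraically cartesian closed protomodular category is strongly protomodular.
\end{theo}
\begin{proof}
Any change of base functor $U=h^*$ is left exact and conservative, and has a right adjoint $G$. Suppose $U(m)$ is a normal monomorphism. Then $m$ is a monomorphism, and so it is a pullback of $GU(m)$ by Lemma \ref{unit}. By Lemma \ref{stable}, $GU(m)$ is normal, and therefore so is $m$.
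\end{proof}

When $U(m)$ is normal to $R$, unwinding this proof shows that $m$ is normal to $\eta_X^{-1}(G(R))$, which is the relation $T$ of \cite{BG}. What has disappeared is the verification that $T$ works: no morphism of relations is transposed, and $T$ is never sent back by $U$ or compared with $R$. Nor do we use the protomodularity of the fibres, or the uniqueness of the relation to which a monomorphism is normal, which serve in \cite{BG} to identify $U(T)$ with $R$.

\subsection{The case of groups}

Take $h:1\rightarrow Y$ in $Gp$. Up to equivalence, $Pt_YGp$ is the category of groups $K$ with an action of $Y$, and $U$ forgets the action. As described in \cite{BG}, $GU(K)$ is the group $K^Y$ of all functions $Y\rightarrow K$, on which $Y$ acts by translation, and $\eta_K(k)$ is the function $y\mapsto {}^yk$. For a $Y$-stable subgroup $N$ of $K$, Lemma \ref{unit} says that \emph{an element lies in $N$ if and only if its whole orbit does}. When $N$ is a normal subgroup, $N^Y$ is the kernel of the equivariant homomorphism $K^Y\rightarrow (K/N)^Y$. Its inverse image $N$ is then the kernel of the composite:
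$$K\stackrel{\eta_K}{\longrightarrow}K^Y\longrightarrow (K/N)^Y.$$

\section{Some further consequences}

In this section $U:\mathbb E\rightarrow\mathbb F$, $G$ and $\eta$ are as in Lemma \ref{unit}.

\subsection{Reflection of other classes of monomorphisms}

The proof of Theorem \ref{main} applies to any class of monomorphisms with the two properties of Lemma \ref{stable}. In particular the theorem remains true if ``normal monomorphism'' is taken to mean ``kernel'':

\begin{prop}
The functor $U$ reflects normal monomorphisms, regular monomorphisms and, when $\mathbb E$ and $\mathbb F$ are pointed, kernels. A relation $R$ in $\mathbb E$ is an effective equivalence relation as soon as $U(R)$ is one.
\end{prop}
\begin{proof}
Each of the first three classes is preserved by $G$ and stable under pullback, so Lemma \ref{unit} gives the first assertion. For the second, apply that lemma to $R\rightarrowtail X\times X$. Since $GU$ preserves products, it shows that $R$ is the inverse image of $GU(R)$ along $\eta_X\times\eta_X$. If $U(R)$ is the kernel pair of $q$, then $GU(R)$ is the kernel pair of $G(q)$, and $R$ is the kernel pair of $G(q).\eta_X$.
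\end{proof}

\subsection{Cancellation of algebraically exponentiable maps}

A map $h$ is \emph{algebraically exponentiable} when $h^*$ has a right adjoint. Proposition 4.6 of \cite{BG} is a cancellation property of these maps, derived there from the tripleability theorem and the adjoint lifting theorem. Both can be replaced by two pullbacks.

\begin{prop}\label{lift}
Let $V:\mathbb D\rightarrow\mathbb E$ be a functor such that $UV$ has a right adjoint $H$. Then $V$ has a right adjoint.
\end{prop}
\begin{proof}
Let $\theta$ be the unit of $UV\dashv H$. Fix an object $X$ of $\mathbb E$ and set $W=HU(X)$. We have bijections, natural in $B$:
$$\mathbb D(B,W)\;\simeq\;\mathbb F(UV(B),U(X))\;\simeq\;\mathbb E(V(B),GU(X)).$$
By the Yoneda lemma their composite is $t\mapsto c.V(t)$ for some $c:V(W)\rightarrow GU(X)$. The map $\eta_X$ is a monomorphism, since $U(\eta_X)$ is split by the counit. Let $m$ be its pullback along $c$. The maps $V(B)\rightarrow X$ then correspond, naturally in $B$, to the maps $t:B\rightarrow W$ with $V(t)\in m$. By the first equivalence in (\ref{chain}), followed by transposition along $UV\dashv H$, we get:
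$$V(t)\in m\;\Longleftrightarrow\; UV(t)\in U(m)\;\Longleftrightarrow\;\theta_W.t\in HU(m).$$
So the pullback of the monomorphism $HU(m)$ along $\theta_W$ represents the functor $\mathbb E(V(-),X)$.
\end{proof}

\begin{coro}[Bourn and Gray]
In a protomodular category, a map $g$ is algebraically exponentiable as soon as $f$ and $g.f$ are so for some map $f$. This applies in particular to any retraction of an algebraically exponentiable map.
\end{coro}
\begin{proof}
Take $U=f^*$ and $V=g^*$ in Proposition \ref{lift}, noting that $UV\simeq(g.f)^*$.
\end{proof}

\end{document}
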